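\documentclass[11pt]{amsart}

\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repjac}{Theorem \ref{thm:jac}}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[On fundamental groups of elliptic manifolds]{On fundamental groups of elliptic and quasiregularly elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manin and Prywes proved that a closed manifold which is elliptic in the sense of Gromov, or quasiregularly elliptic, has virtually abelian fundamental group. Their proof passes through an embedding of the cohomology ring in an exterior algebra and through the cohomology of nilmanifolds. We give a short proof which needs neither. Both cases follow from one estimate for the Jacobians of smooth maps of a ball. Apart from textbook material, the only input is Gromov's theorem on groups of polynomial growth.
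\end{abstract}
\maketitle

\section{Introduction}

When a torus maps with nonzero degree to a closed manifold, the image of its fundamental group has finite index, so the fundamental group of the target is virtually abelian. It is much less clear what happens when the periodic map from Euclidean space is replaced by one which merely covers the target efficiently. Gromov asked about this in \cite[Question 2.44]{GrMS}, and Manin and Prywes \cite{MP} showed that the conclusion survives for two natural notions of efficiency. In this paper we give a simpler proof of their theorem.

\subsection{Definitions}
Throughout, $M$ is a closed, connected, oriented Riemannian $n$-manifold. The circle needs no discussion, so we take $n\geq 2$. For a map $f$ from a domain in $\RR^n$ to $M$, let $|Df|$ be the operator norm of its differential, and define its Jacobian by $f^*d\vol_M=J_f\,dx$. Thus $|J_f|\leq |Df|^n$. We write $B_r(x)$ for Euclidean balls, $B_r=B_r(0)$, and $B=B_1$.

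The manifold $M$ is \emph{elliptic} if there is a Lipschitz map $f:\RR^n\to M$ with
\[\limsup_{R\to\infty}R^{-n}\int_{B_R}J_f>0.\]
It is \emph{quasiregularly elliptic} if there is a nonconstant map $f\in W^{1,n}_{\mathrm{loc}}(\RR^n,M)$ which is \emph{quasiregular}, meaning that $|Df|^n\leq KJ_f$ almost everywhere for some constant $K$.

\subsection{Obstructions to ellipticity and quasiregular ellipticity}
Our goal is the following:

\begin{thm}[{Manin--Prywes \cite[Theorem 1.3]{MP}}]\label{thm:main}
The fundamental group of a closed manifold which is either elliptic or quasiregularly elliptic is virtually abelian.
\end{thm}

The proof in \cite{MP} has three parts. First, $\pi_1(M)$ has polynomial growth, by theorems of Varopoulos \cite[Theorem X.5.1]{VSC} and Gromov \cite[Theorem 2.42]{GrMS}, and so it is virtually nilpotent. Second, the ring $H^*(M;\RR)$ embeds in $\Lambda^*\RR^n$. This is due to Berdnikov, Guth and Manin \cite{BeGM} for elliptic manifolds, and to Heikkil\"a and Pankka \cite{HP}, building on Prywes \cite{Pry}, for quasiregularly elliptic ones. It is reproved in \cite{MP} by two parallel arguments, one with flat forms and one with Sobolev forms; Heikkil\"a and Kangasniemi \cite{HK} have since derived both cases from a common statement. Third, the Mal'cev completion, Nomizu's theorem and a computation in Lie algebra cohomology show that such an embedding rules out nonabelian torsion-free nilpotent groups. Earlier, Le Donne and Pankka \cite{LDPa} had treated maps of bounded length distortion, using Pansu's theorems on asymptotic cones and on differentiability.

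We deduce Theorem \ref{thm:main} from an inequality which holds for all maps of a ball:

\begin{thm}\label{thm:jac}
Suppose that $\pi_1(M)$ is not virtually abelian. Then for every $\ph\in C_c^\infty(B)$ and $\epsi>0$ there is a $C>0$ such that every $f\in W^{1,n}(B,M)$ satisfies
\[\left|\int_B\ph J_f\right|\leq\epsi\int_B|Df|^n+C.\]
\end{thm}

Since no distortion condition appears, it is enough to prove this for smooth maps, and the theory of quasiregular maps plays no role.

The idea is easiest to see when $\pi_1(M)$ is the integer Heisenberg group. The universal cover then carries functions $x,y,z$ for which $dx$, $dy$ and $x\,dy-dz$ descend to $M$. Hence $dx\wedge dy$ is exact on $M$, and in a scaling limit of maps of large energy the gradients of $x$ and $y$ become parallel. But by Poincar\'e duality they stay independent wherever the limit of the Jacobians is nonzero. So that limit vanishes.

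\subsection{Ingredients of the proof}
We use one deep theorem, which \cite{MP} also uses:

\begin{thm}[Gromov \cite{GrPG}, van den Dries--Wilkie \cite{vdDW}; see also \cite{Kle}]\label{thm:gromov}
Let $S$ be a finite symmetric generating set of a group $\Gamma$, with $1\in S$. If $\liminf_{r\to\infty}r^{-d}\,\#S^r<\infty$ for some $d$, then $\Gamma$ is virtually nilpotent.
\end{thm}

We also use two standard facts \cite[\S\S5.2, 5.4]{Rob}: a finitely generated nilpotent group has a torsion-free subgroup of finite index, and the upper central factors of such a subgroup are free abelian of finite rank.

The outline of the argument is that of \cite{MP}; what changes is the amount needed at each step. A single isoperimetric lemma replaces both growth theorems for $\pi_1(M)$, as well as the theorem of Bonk and Heinonen \cite[Theorem 1.11]{BH} which supplies infinite energy in \cite{HP}. We take limits only of products in which one factor is the differential of a function, so Rellich's theorem provides all the compactness. Finally, one explicit $1$-form replaces the Lie theory.

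The individual devices are not new. The averaging in Lemma \ref{lem:iso} is that of Coulhon and Saloff-Coste \cite{CSC}; compare \cite[\S6.E]{GrMS} and \cite[\S6.3]{MP}. Lemma \ref{lem:cup} is a small special case of the embedding theorem, and its proof combines the rescaling of \cite{Pry,HP,BeGM} with the div--curl argument \cite{Mur}. The link between commutators and products of $1$-forms in Lemma \ref{lem:nil} goes back to Stallings \cite{Sta} and Sullivan \cite{Sul}. The iteration in \S\ref{S:cons} is a form of Rickman's hunting lemma \cite[Lemma 2.1]{BPC}.

\section{Proof of the Jacobian estimate}

In this section we prove Theorem \ref{thm:jac}. Let $\Gamma=\pi_1(M)$ act on the universal cover $\tilde M$ by deck transformations, and fix a finite symmetric generating set $S\ni1$.

Smooth maps $\overline B\to M$ are dense in $W^{1,n}(B,M)$: one dilates slightly, mollifies in a Euclidean space containing $M$, and projects back to $M$. (This is clear for continuous maps, and holds in general by \cite[\S4]{SU}.) Under such an approximation $J_f$, $|Df|^n$ and $|Df|^{n-1}$ converge in $L^1$.

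Call a sequence of smooth maps $f_j:\overline B\to M$ \emph{efficient} if, for some fixed $\ph\in C_c^\infty(B)$ and $\epsi>0$,
\begin{equation}\label{eq:eff}
\lambda_j:=\|Df_j\|_{L^n(B)}\to\infty\qquad\text{and}\qquad\left|\int_B\ph J_{f_j}\right|\geq\epsi\lambda_j^n.
\end{equation}
We will see that an efficient sequence forces $\Gamma$ to be first virtually nilpotent, and then virtually abelian.

\subsection{Growth of the fundamental group}
The first lemma says that a map whose image is small compared to a ball in $\Gamma$ has small degree.

\begin{lem}\label{lem:iso}
There is a constant $C_0=C_0(M,S)$ with the following property. If $f\in W^{1,n}(B,M)$ and the integer $r\geq1$ satisfy $\#S^r\cdot\vol M>2\int_B|Df|^n$, then for every $\ph\in C_c^\infty(B)$,
\[\left|\int_B\ph J_f\right|\leq C_0r\int_B|d\ph|\,|Df|^{n-1}.\]
\end{lem}

\begin{proof}
We may assume that $f$ is smooth on $\overline B$ and, after scaling the metric, that $\vol M=1$. Lift $f$ to $\tilde f:\overline B\to\tilde M$ and define, for almost every $y\in\tilde M$,
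\[u(y)=\sum_{x\in\tilde f^{-1}(y)}\ph(x)\sgn J_f(x).\]
By the area formula, $u$ is integrable, $\int_{\tilde M}u\,\omega=\int_B\ph\,\tilde f^*\omega$ for every smooth $n$-form $\omega$, and
\begin{equation}\label{eq:supp}
\vol\{u\neq0\}\leq\int_B|J_f|<\tfrac12\#S^r.
\end{equation}
For every $(n-1)$-form $\eta$ on $\tilde M$, Stokes' theorem gives $\int u\,d\eta=-\int_Bd\ph\wedge\tilde f^*\eta$. So $u$ has bounded variation, and its total variation is at most $P=\int_B|d\ph|\,|Df|^{n-1}$.

Fix a bounded Borel fundamental domain $D\subset\tilde M$; it has volume $1$. For $g\in\Gamma$, set
\[T(g)=\sum_{\gamma\in\Gamma}\int_D\int_D|u(\gamma y)-u(\gamma gy')|\,dy'\,dy.\]
By the triangle inequality, $T(gg')\leq T(g)+T(g')$. Fix also a bounded, connected, smooth domain $\Omega\supset SD$. For $s\in S$, the $\gamma$-term of $T(s)$ is at most a constant times the variation of $u$ on $\gamma\Omega$, by the Poincar\'e inequality on $\Omega$. The sets $\gamma\Omega$ have bounded overlap, so $T(s)\leq C_1P$ with $C_1=C_1(M,S)$. Hence $T(g)\leq C_1rP$ for all $g\in S^r$.

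On the other hand, each set $\gamma S^rD$ has volume $\#S^r$, so by \eqref{eq:supp} the function $u$ vanishes on at least half of it. Therefore
\[C_1rP\geq\frac1{\#S^r}\sum_{g\in S^r}T(g)\geq\frac12\sum_{\gamma\in\Gamma}\int_D|u(\gamma y)|\,dy=\frac12\int_{\tilde M}|u|\geq\frac12\left|\int_B\ph J_f\right|.\qedhere\]
\end{proof}

\subsection{Products of $1$-forms}
The next two lemmas contradict each other when the fundamental group is torsion-free, nilpotent and nonabelian.

\begin{lem}\label{lem:cup}
Suppose that $M$ admits an efficient sequence. Let $\alpha_1,\ldots,\alpha_k$ be closed $1$-forms on $M$ with linearly independent cohomology classes, and let $q_{il}\in\RR$. If $\sum_{i>l}q_{il}\,\alpha_i\wedge\alpha_l$ is exact, then every $q_{il}$ is zero.
\end{lem}

\begin{proof}
By Poincar\'e duality, there are closed $(n-1)$-forms $\eta_1,\ldots,\eta_k$ such that each form $\alpha_i\wedge\eta_l-\delta_{il}\,d\vol_M$ is exact.

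Let $f_j$, $\lambda_j$, $\ph$ and $\epsi$ be as in \eqref{eq:eff}. For a $p$-form $\omega$ on $M$, $p\geq1$, put $\rho_j(\omega)=\lambda_j^{-p}f_j^*\omega$. This operation respects wedge products, and the sequence $\rho_j(\omega)$ is bounded in $L^{n/p}(B)$. In particular,
\begin{equation}\label{eq:exact}
\rho_j(d\omega)=\lambda_j^{-1}d\rho_j(\omega)\to0\quad\text{in distribution.}
\end{equation}
Write $\rho_j(\alpha_i)=dF_{i,j}$, where $F_{i,j}$ is a function of mean zero on $B$, and let $n'=n/(n-1)$. By the Poincar\'e inequality and Rellich's theorem, we can pass to a subsequence along which
\[F_{i,j}\to F_i\ \text{ in }L^n,\qquad dF_{i,j}\rightharpoonup dF_i\ \text{ in }L^n,\qquad\rho_j(\eta_l)\rightharpoonup\xi_l\ \text{ in }L^{n'}.\]

Suppose that smooth closed forms $\sigma_j$ converge weakly in $L^{n'}$ to $\sigma$. Then $F_{i,j}\sigma_j\to F_i\sigma$ in distribution, and so
\[dF_{i,j}\wedge\sigma_j=d(F_{i,j}\sigma_j)\to d(F_i\sigma)=dF_i\wedge\sigma\quad\text{in distribution.}\]
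The last equality follows by approximating $F_i$ in $W^{1,n}$ by smooth functions, since $d\sigma=0$. We apply this to $\sigma_j=dF_{l,j}$, which is allowed because $n'\leq n$, and to $\sigma_j=\rho_j(\eta_l)$. Together with \eqref{eq:exact}, it shows that $\rho_j(d\vol_M)$ converges in distribution to the $L^1$ form $\nu=dF_1\wedge\xi_1$, and that almost everywhere
\[\sum_{i>l}q_{il}\,dF_i\wedge dF_l=0\qquad\text{and}\qquad dF_i\wedge\xi_l=\delta_{il}\,\nu\quad\text{for all }i,l.\]

By \eqref{eq:eff}, $|\int_B\ph\nu|\geq\epsi$. So there is a point $x$ at which these identities hold and $\nu(x)\neq0$. The second identity shows that the covectors $dF_i(x)$ are linearly independent. Then so are their products $dF_i(x)\wedge dF_l(x)$ for $i>l$, and the first identity gives $q_{il}=0$.
\end{proof}

\begin{lem}\label{lem:nil}
Suppose that $\Gamma=\pi_1(M)$ is torsion-free, nilpotent and nonabelian. Then there are closed $1$-forms $\alpha_1,\ldots,\alpha_k$ on $M$ with linearly independent cohomology classes, and integers $q_{il}$, not all zero, such that $\sum_{i>l}q_{il}\,\alpha_i\wedge\alpha_l$ is exact.
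\end{lem}

\begin{proof}
Let $1=Z_0<Z_1<\cdots<Z_c=\Gamma$ be the upper central series, so that $c\geq2$. The group $N=\Gamma/Z_{c-2}$ is nonabelian, and both its center $Z$ and the quotient $N/Z$ are free abelian of finite rank. Choose $g_1,\ldots,g_k\in N$ projecting to a basis of $N/Z$. Their commutators $[g_i,g_l]=g_i^{-1}g_l^{-1}g_ig_l$ lie in $Z$ and are not all trivial. So there is a homomorphism $\chi:Z\to\ZZ$ for which the integers $q_{il}=\chi([g_i,g_l])$, $i>l$, are not all zero. Put $Q(v,w)=\sum_{i>l}q_{il}v_iw_l$.

The image in $N$ of an element $\gamma\in\Gamma$ can be written uniquely as $g_1^{a_1}\cdots g_k^{a_k}\zeta$ with $\zeta\in Z$. Set $a(\gamma)=(a_1,\ldots,a_k)$ and $b(\gamma)=\chi(\zeta)$. Reordering the product of two such expressions gives
\begin{equation}\label{eq:law}
a(\gamma\gamma')=a(\gamma)+a(\gamma'),\qquad b(\gamma\gamma')=b(\gamma)+b(\gamma')+Q(a(\gamma),a(\gamma')).
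\end{equation}

Choose $\psi\in C_c^\infty(\tilde M)$ whose $\Gamma$-translates sum to $1$, and define smooth maps $h:\tilde M\to\RR^k$ and $z:\tilde M\to\RR$ by
\[h(y)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}y)\,a(\gamma),\qquad z(y)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}y)\,b(\gamma).\]
By \eqref{eq:law},
\[h(\gamma y)=h(y)+a(\gamma),\qquad z(\gamma y)=z(y)+b(\gamma)+Q(a(\gamma),h(y)).\]
Hence the $1$-forms $\alpha_i=dh_i$ and $\beta=Q(h,dh)-dz$ are $\Gamma$-invariant and descend to $M$, where
\[d\beta=\sum_{i>l}q_{il}\,\alpha_i\wedge\alpha_l.\]
The integral of $\alpha_i$ over a loop representing a preimage of $g_l$ is $\delta_{il}$, so the classes of the $\alpha_i$ are independent.
\end{proof}

\subsection{Conclusion of the argument}
We can now prove the estimate, which we recall:

\begin{repjac}
Suppose that $\pi_1(M)$ is not virtually abelian. Then for every $\ph\in C_c^\infty(B)$ and $\epsi>0$ there is a $C>0$ such that every $f\in W^{1,n}(B,M)$ satisfies
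\[\left|\int_B\ph J_f\right|\leq\epsi\int_B|Df|^n+C.\]
\end{repjac}

\begin{proof}
If this fails for some $\ph$ and $\epsi$, then for each $j$ there is a map $f_j$, which we may take to be smooth, that violates the inequality with $C=j$. Since $|J_{f_j}|\leq|Df_j|^n$, the energies of these maps tend to infinity, so they form an efficient sequence.

Choose $\delta>0$ with $C_0\delta\|d\ph\|_{L^n}<\epsi$, and let $r_j=\lfloor\delta\lambda_j\rfloor$. By H\"older's inequality and \eqref{eq:eff},
\[C_0r_j\int_B|d\ph|\,|Df_j|^{n-1}\leq C_0\delta\|d\ph\|_{L^n}\lambda_j^n<\left|\int_B\ph J_{f_j}\right|.\]
So for large $j$ the hypothesis of Lemma \ref{lem:iso} fails, that is, $\#S^{r_j}\leq2\lambda_j^n/\vol M=O(r_j^n)$. By Theorem \ref{thm:gromov}, $\Gamma$ is virtually nilpotent.

Thus $M$ has a finite cover $M'$ whose fundamental group is torsion-free and nilpotent. This group is nonabelian by assumption. The $f_j$ lift to an efficient sequence in $M'$, so Lemmas \ref{lem:cup} and \ref{lem:nil} both apply to $M'$, a contradiction.
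\end{proof}

\section{Consequences of the Jacobian estimate}\label{S:cons}

It remains to apply the estimate to rescalings of a map defined on all of $\RR^n$.

\begin{repmain}
The fundamental group of a closed manifold which is either elliptic or quasiregularly elliptic is virtually abelian.
\end{repmain}

Assume that $\Gamma=\pi_1(M)$ is not virtually abelian. We show that $M$ has neither property.

\begin{proof}[Proof in the elliptic case]
Suppose that $f:\RR^n\to M$ is $L$-Lipschitz and that $\int_{B_R}J_f\geq cR^n$ for some $c>0$ and arbitrarily large $R$. Choose $\ph\in C_c^\infty(B)$ with $0\leq\ph\leq1$ and $L^n\int_B(1-\ph)\leq c/2$. For these $R$, Theorem \ref{thm:jac} applied to $f_R(x)=f(Rx)$ gives
\[\tfrac12cR^n\leq\int_B\ph J_{f_R}\leq\epsi L^n\vol(B)R^n+C.\]
This is false when $\epsi$ is small and $R$ is large.
\end{proof}

\begin{proof}[Proof in the quasiregular case]
Let $f\in W^{1,n}_{\mathrm{loc}}(\RR^n,M)$ satisfy $|Df|^n\leq KJ_f$, and let $\mu$ be the locally finite measure $|Df|^n\,dx$. We show first that $\mu$ is finite and then that it is zero. Fix $\ph\in C_c^\infty(B)$ with $\ph\geq0$ and $\ph=1$ on $B_{1/2}$. Fix also $m=m(n)$ such that every ball of radius $2t$ can be covered by $m$ balls of radius $t/2$ centered in it.

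Apply Theorem \ref{thm:jac} with $\epsi=1/(4mK)$ to the maps $y\mapsto f(x+2ty)$. We get a constant $C'>0$ such that for all $x\in\RR^n$ and $t>0$,
\[\mu(B_t(x))\leq\frac1{4m}\,\mu(B_{2t}(x))+C'.\]
Suppose that $\mu(B_t(x))\geq2C'$ for some ball. Then $\mu(B_{2t}(x))\geq2m\,\mu(B_t(x))$, so there is an $x'\in B_{2t}(x)$ with $\mu(B_{t/2}(x'))\geq2\mu(B_t(x))$. Repeating this step produces balls of arbitrarily large measure inside $B_{5t}(x)$, which is impossible. Hence $\mu(\RR^n)\leq2C'$.

Since $\Gamma$ is infinite, there is an $r\geq1$ with $\#S^r\cdot\vol M>2\mu(\RR^n)$. Lemma \ref{lem:iso} applies with this $r$ to every map $y\mapsto f(Ry)$. As $d\ph$ vanishes on $B_{1/2}$, H\"older's inequality gives
\[\mu(B_{R/2})\leq KC_0r\,\|d\ph\|_{L^n}\,\mu(\RR^n\setminus B_{R/2})^{(n-1)/n}.\]
The right side tends to zero as $R\to\infty$. So $\mu=0$, and $f$ is constant.
\end{proof}

\end{document}
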